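\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\EE}{EE}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Int}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\map}{\longrightarrow}
\newcommand{\bul}{\par\smallskip$\bullet$\ }
\newcommand{\back}{\par\smallskip\noindent}

\title[optimal generating sets]{Optimal generating sets for commutators\\ of relative elementary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A,B$ be two-sided ideals of an associative ring $R$, and let $n\ge 3$. Vavilov and Zhang generated $[E(n,R,A),E(n,R,B)]$ by elementary conjugates in all $n^2-n$ positions and elementary commutators in one position. We determine exactly which choices of positions give a generating set. For the class of all rings the answer is the connectedness of certain graphs, and for commutative rings it involves the affine root lattice. In particular, $n^2-n+1$ can be lowered to $n(n+1)/2$, and no further. The group is generated by the values of $2n^2-1$ words in $a\in A$, $b\in B$, and fewer words do not suffice, whatever their shape. For commutative rings the corresponding number is $n^2$. We also settle two problems of Vavilov and Zhang on subgroups generated by opposite unipotent radicals of levels $A$ and $B$.
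\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the generation theorem of Nikolai Vavilov and Zuhong Zhang \cite{VZ} for mixed commutators of relative elementary groups can be sharpened.

Throughout, $R$ is an associative ring with $1$, $A$ and $B$ are two-sided ideals of $R$, and $n\ge 3$. We write $e$ for the identity matrix and $e_{ij}$ for the matrix units. A {\it position\/} is a pair $(i,j)$ with $1\le i\neq j\le n$. With it one associates transvections, elementary conjugates and elementary commutators,
$$ t_{ij}(p)=e+pe_{ij},\qquad z_{ij}(p,q)=t_{ji}(q)t_{ij}(p)t_{ji}(-q),\qquad y_{ij}(p,q)=[t_{ij}(p),t_{ji}(q)]. $$
The $t_{ij}(a)$, $a\in A$, generate the group $E(n,A)$, whose normal closure in $E(n,R)$ is $E(n,R,A)$. The principal congruence subgroup of level $A$ is $\GL(n,R,A)$. We set once and for all
$$ G=[E(n,R,A),E(n,R,B)],\qquad I=AB+BA. $$

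Generators of $G$ were first found over quasi-finite rings by Roozbeh Hazrat, Vavilov and Zhang \cite{HZ,HVZ}. They extend the generators of $E(n,R,A)$ due to Stein, Tits and Vaserstein \cite{Vaserstein}. Our point of departure is \cite{VZ}, Theorem~1.

\begin{oldtheorem}\label{tA}
Over any associative ring the group $G$ is generated by
\bul $z_{ij}(ab,c)$ and $z_{ij}(ba,c)$, in all positions,
\bul $y_{ij}(a,b)$, in any one position,
\back where $a\in A$, $b\in B$, $c\in R$.
\end{oldtheorem}

The same authors later shortened this list, building on ideas of Wilberd van der Kallen \cite{vdK} and Alexei Stepanov \cite{Stepanov}. The sharpest results known to us are those of \cite{VZ-cur}. Theorems~1 and~D there give the following statement, and Theorem~4 there combines its two parts.

\begin{oldtheorem}\label{tB}
The group $G$ is generated by $E(n,I)$ and all $y_{ij}(a,b)$. It is also generated by $E(n,I)$, the $y_{ij}(a,b)$ in one position, and the $z_{ij}(ab,c)$, $z_{ij}(ba,c)$ in $n-1$ suitably chosen positions.
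\end{oldtheorem}

These are sufficient conditions, and all of them retain every transvection of level $I$. We give a list that cannot be shortened, and then a necessary and sufficient condition.

The length of a list can be measured in two ways. A {\it family\/} consists either of all $z_{ij}(ab,c)$, $z_{ij}(ba,c)$ in one position, or of all $y_{ij}(a,b)$ in one position. Since $t_{ij}(p)=z_{ij}(p,0)$, transvections belong to families of the first kind. Theorem~\ref{tA} uses $n^2-n+1$ families. A {\it word\/} is an arbitrary element $w$ of the group $G$ formed for the free ring $\Int\langle u,v\rangle$ and the ideals $(u)$, $(v)$. For any $R,A,B$ it has values $w(a,b)\in G$, where $a\in A$, $b\in B$.

\begin{The}\label{t1}
Over any associative ring the group $G$ is generated by
\bul $t_{ij}(ab)$ and $t_{ij}(ba)$, where $i<j$ or $i=j+1$,
\bul $z_{ij}(ab,1)$ and $z_{ij}(ba,1)$, where $i<j$,
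\bul $y_{12}(a,b)$,
\back with $a\in A$, $b\in B$. For every $n\ge3$ this list is optimal in both senses.
\par\smallskip
{\rm(1)} It lies in $n(n+1)/2$ families, and no smaller collection of families generates $G$ for all commutative rings and their ideals.
\par\smallskip
{\rm(2)} It consists of $2n^2-1$ words, and no smaller collection of words generates $G$ for all rings and their ideals. For commutative rings it reduces to $n^2$ words, which is again the minimum.
\end{The}

To describe all possible choices, identify the position $(i,j)$ with the root $\varepsilon_i-\varepsilon_j\in\Int^n$. Let $\Phi$ be the set of these roots, and $Q$ the lattice they span. Take subsets $T,Z,Y\subseteq\Phi$ and denote by $H(T,Z,Y)$ the subgroup generated by
\bul $t_{ij}(ab)$ and $t_{ij}(ba)$, for $(i,j)\in T$,
\bul $z_{ij}(ab,c)$ and $z_{ij}(ba,c)$, for $(i,j)\in Z$,
\bul $y_{ij}(a,b)$, for $(i,j)\in Y$.
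\back
We always assume $Z\subseteq T$, which is no restriction, and put $Z_0=Z\cap(-T)$. Theorem~\ref{tA} belongs to the case $T=Z$, and Theorem~\ref{tB} to the case $T=\Phi$. In the following conditions all graphs are undirected.
\begin{itemize}
\item[(C1)] $T\cup(-Z)=\Phi$.
\item[(C2)] The two graphs on $1,\dots,n$ with the sets of edges $Z_0\cup(Y\cap T)$ and $Z_0\cup(Y\cap(-T))$ are connected.
\item[(C3)] The graph on $1,\dots,n,1',\dots,n'$ with the edges $ij$ and $i'j'$ for $(i,j)\in Z_0$, and $ij'$ for $(i,j)\in Y$, is connected.
\item[(C4)] The affine root lattice $Q\oplus\Int$ is spanned by the vectors $(\alpha,0)$ for $\alpha\in Z_0$, $(2\alpha,0)$ for $\alpha\in Z$, and $(\alpha,1)$ for $\alpha\in Y$.
\end{itemize}
The next theorem is our main result.

\begin{The}\label{t2}
One has $H(T,Z,Y)=G$ for all associative rings $R$ and all ideals $A,B$ if and only if {\rm(C1), (C2)} and {\rm(C3)} hold. One has this equality for all commutative rings $R$ and all ideals $A,B$ if and only if {\rm(C1), (C2)} and {\rm(C4)} hold.
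\end{The}

The difference between $Z$ and $Z_0$ is caused by the field with two elements. In its absence one half of the elementary conjugates can be dropped, even in the theorem of Stein, Tits and Vaserstein.

\begin{The}\label{t3}
Suppose that $R$ has no homomorphism onto $\FF_2$. Then $G$ is generated by the $z_{ij}(ab,c)$, $z_{ij}(ba,c)$ with $i<j$ and the $y_{12}(a,b)$. The group $E(n,R,A)$ is generated by the $z_{ij}(a,c)$ with $i<j$.
\end{The}

Behind these results is an analogue of the Burnside basis theorem, valid for each individual ring.

\begin{The}\label{t4}
A subgroup $H\le G$ equals $G$ if and only if it contains $E(n,I^k)$ for some $k\ge1$ and maps onto $G^{\ab}=G/[G,G]$. Moreover,
$$ G^{\ab}\cong(I/I^2)^{n^2-1}\oplus S, $$
where $S$ is generated by symbols $s(a,b)$, $a\in A$, $b\in B$. The classes of the generators of $G$ are given by formulas \eqref{ez} and \eqref{ey} below.
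\end{The}

Finally, let $P$ be a proper standard parabolic subgroup of $\GL(n,R)$. Let $U_P(A)$ be the level $A$ part of its unipotent radical, $U_P^-(B)$ the level $B$ part of the opposite radical, and $\EE_P(n,A,B)=\langle U_P(A),U_P^-(B)\rangle$. Problems~2 and~3 of \cite{VZ} ask for a proof that $G\le\EE_P(n,A,B)$, for the Borel subgroup and for any $P$, respectively. This was known for the Borel subgroup over a commutative ring, see \cite{VZ}, \S~3. In general both inclusions fail.

\begin{The}\label{t5}
If $P$ has at least three diagonal blocks, then $G\le\EE_P(n,A,B)$ if and only if $AB=BA$. If $P$ has two blocks, then this inclusion holds if and only if $AB=BA$ and the pairs $(ba+I^2,s(a,b))$ generate $I/I^2\oplus S$. The last condition fails for $R=\Int[u,v]$, $A=(u)$, $B=(v)$.
\end{The}

Several ingredients have a history. Linearisation modulo $I^2$ as a way to abelianise congruence subgroups is classical, see Lee and Szczarba \cite{LS}. Related subgroups of level $I^2$ were studied at the stable level by Geller and Weibel \cite{GW}, and $E(n,I)$ was compared with $E(n,R,I)$ by Nica \cite{Nica}. Our identity \eqref{eHW} is a variant of the triple congruence of \cite{VZ-incl}, Theorem~1, and the use of the Hall--Witt identity for this purpose is suggested there. The difference is that we do not discard elementary conjugates. The resulting relations among the $s(a,b)$ are familiar from the Dennis--Stein symbols \cite{DS}.

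Theorem~\ref{t4} is proved in \S~2. In \S~3 we derive all the generation statements in Theorems \ref{t1}--\ref{t3}, and in \S~4 all the lower bounds. In \S~5 we prove Theorem~\ref{t5} and compute $G/H(\Phi,Z,Y)$, $Y\neq\varnothing$, for an individual commutative ring.

\section{The proof of Theorem \ref{t4}}

Our conventions are ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. Unless stated otherwise, $a\in A$, $b\in B$, $x\in I$ and $c,c'\in R$. In the rows and columns $i,j$ one has
\begin{equation}\label{emat}
z_{ij}(p,q)=\begin{pmatrix}1-pq&p\\-qpq&1+qp\end{pmatrix},\qquad
y_{ij}(p,q)=\begin{pmatrix}1+pq+pqpq&-pqp\\ qpq&1-qp\end{pmatrix}.
\end{equation}
Note that $z_{ij}(p+p',q)=z_{ij}(p,q)z_{ij}(p',q)$. Thus a subgroup containing all $z_{ij}(ab,c)$ and $z_{ij}(ba,c)$, for a given $c$, contains all $z_{ij}(x,c)$.

Besides Theorem~\ref{tA}, we take the following facts from \cite{VZ}, Theorem~2, \S~2 and Lemma~6.

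\begin{lemma}\label{l1}
For any two ideals $A,B$ of $R$ one has
$$ E(n,R,I)\le G=[E(n,A),E(n,B)]\le\GL(n,R,I),\qquad [G,E(n,R)]=E(n,R,I). $$
\end{lemma}

Let $G=\gamma_1(G)\ge\gamma_2(G)\ge\dots$ be the lower central series. The first step in the next proof is essentially \cite{VZ-mult}, Lemma~7.

\begin{lemma}\label{l2}
For every $k\ge1$ one has $\gamma_{4k}(G)\le E(n,I^k)$.
\end{lemma}

\begin{proof}
Let $J$ be an ideal and $N=[E(n,R,I),E(n,R,J)]$. For $c\in J$ one has
$$ [y_{12}(a,b),t_{13}(c)]=t_{13}(abc+ababc)\,t_{23}(babc)\in E(n,IJ)\le N. $$
By Theorem~\ref{tA} it follows that $t_{13}(c)$ centralises $G$ modulo $N$. Both $G$ and $N$ are normal in $E(n,R)$, and the normal closure of these $t_{13}(c)$ is $E(n,R,J)$. Hence $[G,E(n,R,J)]\le N$. Now Lemma~\ref{l1} for the pair $I,J$ gives
$$ [G,[G,E(n,R,J)]]\le E(n,R,IJ+JI). $$
Since $\gamma_2(G)\le E(n,R,I)$, induction shows that $\gamma_{2k}(G)\le E(n,R,I^k)$. Finally, $E(n,R,I^{2k})\le[E(n,I^k),E(n,I^k)]\le E(n,I^k)$, again by Lemma~\ref{l1}.
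\end{proof}

A subgroup of a nilpotent group that maps onto the abelianisation is the whole group. Applying this to $G/\gamma_{4k}(G)$ we get the first claim of Theorem~\ref{t4}.

We turn to $G^{\ab}$, which is written additively. The class of $g$ is denoted by $\bar g$. Put $V=I/I^2$. The entries of $g-e$ modulo $I^2$ define homomorphisms $\lambda_{ij}\colon G^{\ab}\map V$. By Lemma~\ref{l1},
$$ E(n,R,I^2)\le[E(n,I),E(n,I)]\le[G,G]. $$
In particular, $\tau_{ij}(x)=\overline{t_{ij}(x)}$ depends only on the class of $x$ in $V$. Looking at the entries, we see that
$$ G^{\ab}=\bigoplus_{i\neq j}\tau_{ij}(V)\oplus M,\qquad M=\bigcap_{i\neq j}\ker\lambda_{ij}, $$
and that each $\tau_{ij}$ is injective on $V$. Let $\mu\colon G\map M$ be the projection. It vanishes on $E(n,I)$, and $\bar g=\mu(g)+\sum_{i\neq j}\tau_{ij}(g_{ij})$.

Say that $g\in G$ is {\it supported on\/} $\{i,j\}$ if both indices of every non-zero entry of $g-e$ lie in $\{i,j\}$. For such a $g$ and $\{k,l\}\neq\{i,j\}$, the commutator $[t_{kl}(c),g]$ differs from $e$ only in off-diagonal entries of one row or of one column. These entries lie in $I$. Therefore
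\begin{equation}\label{esupp}
[t_{kl}(c),g]\in E(n,I),\qquad \mu\big({}^{t_{kl}(c)}g\big)=\mu(g).
\end{equation}

Call a pair or a triple of elements of $R$ {\it admissible\/} if one of its terms lies in $I$, or one term lies in $A$ and another in $B$. For an admissible pair $y_{ij}(p,q)\in G$, and we put
$$ \langle p,q\rangle_{ij}=\mu\big(y_{ij}(-p,-q)\big). $$
Then $\langle p,q\rangle_{ij}=-\langle q,p\rangle_{ji}$. Also, $y_{ij}(-x,-c)=t_{ij}(-x)z_{ij}(x,-c)$. Thus $\langle x,c\rangle_{ij}=\mu(z_{ij}(x,-c))$ is additive in $x$ and vanishes for $x\in I^2$.

\begin{lemma}\label{l3}
For an admissible triple $p,q,r$ and distinct indices $i,j,h$ one has
\begin{equation}\label{eHW}
\langle pq,r\rangle_{ij}=\langle p,qr\rangle_{ih}+\langle q,rp\rangle_{hj}.
\end{equation}
\end{lemma}

\begin{proof}
All three pairs are admissible. In the Hall--Witt identity
$$ {}^v[u,[v^{-1},w]]\cdot{}^w[v,[w^{-1},u]]\cdot{}^u[w,[u^{-1},v]]=e $$
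take $u=t_{ih}(-p)$, $v=t_{hj}(-q)$, $w=t_{ji}(-r)$. It becomes
$$ {}^vy_{ih}(-p,-qr)\cdot{}^wy_{hj}(-q,-rp)\cdot{}^uy_{ji}(-r,-pq)=e. $$
Apply $\mu$, and remove the three conjugations by \eqref{esupp}.
\end{proof}

\begin{lemma}\label{l4}
For $x\in I$ the element $\langle x,c\rangle_{ij}$ is additive in $c\in R$.
\end{lemma}

\begin{proof}
Fix $c'$ and compare the two homomorphisms $G\map M$ given by
$$ g\mapsto\mu\big({}^{t_{ji}(c')}g\big)-\mu(g),\qquad g\mapsto\mu\big(z_{ij}(g_{ij},c')\big). $$
They agree on $t_{ij}(x)$. Both vanish on $t_{ji}(x)$ and, by \eqref{esupp}, on the elements supported on a pair other than $\{i,j\}$. The classes of all these elements generate $G^{\ab}$. Indeed, by Theorem~\ref{tA} the elements $\langle p,r\rangle_{kl}$ generate $M$, and \eqref{eHW} with $q=1$ eliminates those with $\{k,l\}=\{i,j\}$. So the two homomorphisms coincide. For $g=z_{ij}(x,c)$ this says that
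$$ \mu(z_{ij}(x,c+c'))=\mu(z_{ij}(x,c))+\mu(z_{ij}(x,c')), $$
as required.
\end{proof}

Now we can separate the part of an elementary commutator that depends on its position from the part that does not.

\begin{lemma}\label{l5}
There are homomorphisms $d_1=0,d_2,\dots,d_n\colon V\map M$ and elements $s(p,q)\in M$, defined for admissible pairs, with the following properties. The element $s(x,c)$ is biadditive on $I\times R$, and $s(x,1)=0$. For admissible pairs and triples,
\begin{equation}\label{es}
s(p,q)=-s(q,p),\qquad s(pq,r)=s(p,qr)+s(q,rp).
\end{equation}
In every position,
\begin{align}
\overline{z_{ij}(x,c)}&=\tau_{ij}(x)-\tau_{ji}(cxc)-d_i(xc)+d_j(cx)-s(x,c),\label{ez}\\
\overline{y_{ij}(a,b)}&=-\tau_{ij}(aba)+\tau_{ji}(bab)+d_i(ab)-d_j(ba)+s(a,b).\label{ey}
\end{align}
\end{lemma}

\begin{proof}
Put $d_{ij}(x)=\langle x,1\rangle_{ij}$. For the triple $x,1,1$ identity \eqref{eHW} reads $d_{ij}=d_{ih}-d_{jh}$. Interchanging $i$ and $j$ gives $d_{ji}=-d_{ij}$. Thus, with $d_1=0$ and $d_i=d_{i1}$ for $i\ge2$,
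$$ \langle x,1\rangle_{ij}=\langle 1,x\rangle_{ij}=d_i(x)-d_j(x). $$
For the triples $p,1,q$ and $1,p,q$ the same identity now reads
\begin{align*}
\langle p,q\rangle_{ij}&=\langle p,q\rangle_{ih}+d_h(qp)-d_j(qp),\\
\langle p,q\rangle_{ij}&=\langle p,q\rangle_{hj}+d_i(pq)-d_h(pq).
\end{align*}
So the element
$$ s(p,q)=\langle p,q\rangle_{ij}-d_i(pq)+d_j(qp) $$
is unchanged when one of the indices $i,j$ is changed. Since $n\ge3$, it does not depend on the position. Relations \eqref{es} follow from $\langle p,q\rangle_{ij}=-\langle q,p\rangle_{ji}$ and \eqref{eHW}, because the terms with $d_i,d_j,d_h$ cancel. Clearly $s(x,1)=0$, and $s(x,c)$ is biadditive by Lemma~\ref{l4}.

In particular $s(x,-1)=0$. Hence \eqref{es} for the triple $p,-1,q$ gives $s(-p,q)=s(p,-q)$, and so $s(-p,-q)=s(p,q)$. It follows that $\mu(y_{ij}(a,b))=\langle a,b\rangle_{ij}$. Also $\mu(z_{ij}(x,c))=-\langle x,c\rangle_{ij}$. Adding the contributions of the off-diagonal entries in \eqref{emat} we get \eqref{ez} and \eqref{ey}.
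\end{proof}

Let $S$ be the subgroup generated by all $s(a,b)$. By \eqref{es},
\begin{equation}\label{eabc}
s(ab,c)=s(a,bc)-s(ca,b),\qquad s(ba,c)=s(a,cb)-s(ac,b),
\end{equation}
so $S$ contains all $s(x,c)$. By Theorem~\ref{tA} and Lemma~\ref{l5} we have $M=\sum_{i\ge2}d_i(V)+S$. For $k\ge2$, formulas \eqref{emat} show that $\lambda_{kk}d_k$ is the identity of $V$, while $\lambda_{kk}$ vanishes on $d_i(V)$, $i\neq k$, and on $S$. Therefore
\begin{equation}\label{edec}
G^{\ab}=\bigoplus_{i\neq j}\tau_{ij}(V)\oplus\bigoplus_{i\ge2}d_i(V)\oplus S,
\end{equation}
and all summands other than $S$ are isomorphic to $V$. Theorem~\ref{t4} is proved.

\section{The proof of the generation statements}

For a subgroup $H\le G$ put $D=G/H[G,G]$. In this section $\tau_{ij}$, $d_i$ and $s$ are regarded as maps with values in $D$. By Theorem~\ref{t4}, to prove that $H=G$ we have to find some $E(n,I^k)$ inside $H$ and to show that these maps vanish.

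\begin{proof}[Proof of generation in Theorem \ref{t1}]
Let $H$ be generated by the listed elements. Commutators of the $t_{i+1,i}(x)$ show that $E(n,I^{n-1})\le H$. For $i<j$ we have $\tau_{ij}=0$, and \eqref{ez} with $c=1$ gives $\tau_{ji}=d_j-d_i$. Since $\tau_{i+1,i}=0$, all $d_i$ are equal to $d_1=0$. Hence all $\tau_{ij}$ vanish, and then $s(a,b)=0$ by \eqref{ey}.
\end{proof}

For the rest of the section $H=H(T,Z,Y)$.

\begin{lemma}\label{l6}
If {\rm(C1)} holds, then $H$ contains $E(n,I^k)$ for some $k$.
\end{lemma}

\begin{proof}
Write $i\preceq j$ if $i=j$ or $t_{ij}(I^m)\subseteq H$ for some $m\ge 1$. This relation is transitive by the Steinberg relations, and any two indices are comparable by (C1). We must show that it holds for all pairs.

If it does not, there are distinct indices with $i\preceq h\preceq j$ and $j\not\preceq i$. Then $(j,i)\notin T$, so $(i,j)\in Z$ and $z=z_{ij}(x,1)\in H$ for all $x\in I$. For large $m$ and all $x'\in I^m$, the group $H$ contains
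$$ [z,t_{ih}(x')]=t_{ih}(-xx')t_{jh}(-xx'),\qquad [t_{hj}(x'),z]=t_{hj}(x'x)t_{hi}(-x'x), $$
as well as the first factors of both products. Thus $j\preceq h\preceq i$, a contradiction.
\end{proof}

By Lemma~\ref{l5}, the following relations hold in $D$:
\begin{align}
\tau_{ij}&=0, &&(i,j)\in T,\notag\\
d_j(cx)-d_i(xc)-s(x,c)&=\tau_{ji}(cxc), &&(i,j)\in Z,\label{eZ}\\
d_i(ab)+s(a,b)-d_j(ba)&=\tau_{ij}(aba)-\tau_{ji}(bab), &&(i,j)\in Y.\label{eY}
\end{align}
For $c=1$ relation \eqref{eZ} becomes
\begin{equation}\label{etd}
\tau_{ji}=d_j-d_i,\qquad (i,j)\in Z.
\end{equation}
In particular $d_i=d_j$ for $(i,j)\in Z_0$. Moreover, under (C1) each $\tau_{kl}$ is either zero or a difference of two of the $d_i$.

The left hand side of \eqref{eZ} is additive in $c$, whereas the right hand side is quadratic. This imposes strong restrictions.

\begin{lemma}\label{l7}
Assume {\rm(C1)}. Then each of the maps $f=\tau_{kl}\colon I\map D$ satisfies
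$$ 2f=0,\quad f(cx)=f(xc),\quad f(xcc')=f(xc'c),\quad f(xc^4)=f(xc^2). $$
Moreover, $s(x,c^2)=d_i(c^2x-xc^2)$ whenever $(i,j)\in Z$.
\end{lemma}

\begin{proof}
By (C1) it suffices to consider $f=\tau_{ji}$ with $(i,j)\in Z$. Additivity in \eqref{eZ} gives $f(cxc'+c'xc)=0$. The choices $c=c'=1$ and $c'=1$ yield the first two identities, and then the general case yields the third. Using \eqref{etd}, we can now rewrite \eqref{eZ} as
$$ s(x,c)=d_i(cx-xc)+f(x(c+c^2)). $$
By \eqref{es} one has $s(x,c^2)=s(xc,c)+s(cx,c)$. In the sum on the right the two terms with $f$ cancel, so it equals $d_i(c^2x-xc^2)$. The left hand side equals $d_i(c^2x-xc^2)+f(x(c^2+c^4))$. Both remaining claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $T=Z$ consist of the positions with $i<j$, so that (C1) holds. For $f=\tau_{kl}$ put $J=\{r\in R\mid f(Ir)=0\}$. By Lemma~\ref{l7} this is a two-sided ideal, and $R/J$ is a commutative ring satisfying $2=0$ and $c^4=c^2$. Any residue field of such a ring is $\FF_2$. Hence $J=R$, that is, $f=0$. By \eqref{etd} all $d_i$ vanish. If $Y\neq\varnothing$, then $s(a,b)=0$ by \eqref{eY}. If $B=R$, then $I=A$, $G=E(n,R,A)$, and $s(a,b)=0$ already by \eqref{eZ}. In both cases $H=G$ by Lemma~\ref{l6} and Theorem~\ref{t4}.
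\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{t2}]
By Lemma~\ref{l6} we only need to show that $D=0$. First we claim that
\begin{equation}\label{eF}
\begin{gathered}
d_k(ab)=F_k(aba)+F'_k(bab),\qquad d_k(ba)=\widetilde F_k(aba)+\widetilde F'_k(bab),\\
s(a,b)=F(aba)+F'(bab),
\end{gathered}
\end{equation}
where all maps on the right are integral linear combinations of the $\tau_{ij}$, independent of $a$ and $b$.

\bul Under (C3), attach $d_i(ab)+s(a,b)$ to the vertex $i$, and $d_i(ba)$ to the vertex $i'$. The difference along an edge coming from $Z_0$ is zero, and along an edge coming from $Y$ it is given by \eqref{eY}. Summing along paths from $1$ to $k$, from $1'$ to $k'$, and from $1'$ to $1$, we get \eqref{eF}.

\bul Under (C4), with $R$ commutative, consider the homomorphism
$$ Q\oplus\Int\map D,\qquad (\varepsilon_i-\varepsilon_j,m)\mapsto d_i(ab)-d_j(ab)+m\,s(a,b). $$
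By \eqref{etd} and Lemma~\ref{l7} it kills the vectors of the first two kinds in (C4). Its values on the vectors of the third kind are given by \eqref{eY}. Expressing $(\varepsilon_k-\varepsilon_1,0)$ and $(0,1)$ through these vectors, we get \eqref{eF}.

\par\smallskip
It now suffices to prove that $\tau_{ij}(aba)=\tau_{ij}(bab)=0$ in all positions. Indeed, then $s(a,b)$ and all $d_k$ vanish by \eqref{eF}, and all $\tau_{ij}$ vanish by (C1) and \eqref{etd}. If $Z=\varnothing$, then $T=\Phi$ and there is nothing to prove. So let $Z\neq\varnothing$.

Take $b=x\in I$ in \eqref{eF}. Since $xax\in I^2$, Lemma~\ref{l7} gives
\begin{equation}\label{eax}
d_k(ax)=F_k(xa^2),\qquad d_k(xa)=\widetilde F_k(xa^2).
\end{equation}
Put $c=a^2\in A$. By Lemma~\ref{l7}, each $\tau_{ij}$ takes the same value on all $c^lxc^m$ with $l+m\ge1$. Apply \eqref{eax} with $c$ in place of $a$, and with $x$, $xc$ or $cx$ in place of $x$. We obtain
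$$ d_k(cx)=F_k(xc)=d_k(cxc)=\widetilde F_k(xc)=d_k(xc). $$
By the last claim of Lemma~\ref{l7} it follows that $s(x,c)=0$.

For $(i,j)\in Y\cap T$, relation \eqref{eY} for the pair $(c,x)$ now reads $d_i(xc)=d_j(xc)$. The same equality holds for $(i,j)\in Z_0$. The first graph in (C2) is connected, so $d_k(xc)=0$ for all $k$. Hence $\tau_{ij}(xa^2)=0$ in all positions. By \eqref{eax} we get $d_k(ax)=0$ for all $k$, and hence $\tau_{ij}(ax)=0$ in all positions. Taking $x=ba$ we obtain $\tau_{ij}(aba)=0$.

For $bab$, take $a=x\in I$ in \eqref{eF}. This gives $d_k(xb)=F'_k(xb^2)$ and $d_k(bx)=\widetilde F'_k(xb^2)$. As before, for $c=b^2$ one has $d_k(cx)=d_k(xc)$ and $s(x,c)=0$. Relation \eqref{eY} for the pair $(x,c)$ gives $d_i(xc)=d_j(xc)$, this time for $(i,j)\in Y\cap(-T)$. Using the second graph in (C2), we conclude in turn that $d_k(xb^2)$, $\tau_{ij}(xb^2)$, $d_k(bx)$ and $\tau_{ij}(bx)$ vanish. It remains to take $x=ab$.
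\end{proof}

\section{The proof of optimality}

All obstructions appear over three rings. For one of them we need an invariant that the matrix entries modulo $I^2$ do not see. It is a form of the invariant behind the computation of $\K_2(\Int[u,v]/(uv))$ by Dennis and Krusemeyer \cite{DK}. We construct it directly from Quillen's theorem that $\K_2(\Int)\map\K_2(\Int[u,v])$ is an isomorphism, a case of homotopy invariance for regular rings \cite{Quillen}, \S~6. The constant term of a polynomial $f$ is denoted by $f_0$.

\begin{lemma}\label{l8}
Let $R=\Int[u,v]$, $A=(u)$, $B=(v)$. There is a homomorphism $\chi\colon G\map\Int$ that vanishes on $E(n,R,I)$ and satisfies $\chi(y_{ij}(uf,vg))=f_0g_0$ for all $f,g\in R$ and all positions.
\end{lemma}

\begin{proof}
Let $\Lambda=\Int\langle\xi,\eta\rangle/(\xi^2,\eta^2,\eta\xi)$. This ring has the basis $1,\xi,\eta,\omega=\xi\eta$. The ideal $\Int\omega$ is annihilated on both sides by $\xi$ and $\eta$, and $\Lambda/\Int\omega\cong R/(u,v)^2$ via $\xi\mapsto u$, $\eta\mapsto v$. The matrices $e+\omega X$, with $X$ integral of trace $0$, form a normal subgroup $N$ of the stable group $\GL(\Lambda)$.

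For $f\in R$ let $\tilde f\in\Lambda$ be a lift of its class modulo $(u,v)^2$. The cosets $t_{ij}(\tilde f)N$ do not depend on the lifts and satisfy the Steinberg relations. So they define a homomorphism $\St(R)\map\GL(\Lambda)/N$. It kills the image of $\K_2(\Int)$, which is all of $\K_2(R)$. Thus it factors through the stable elementary group $E(R)$.

The resulting homomorphism kills $E(n,I)$, and hence $E(n,R,I)$. By \eqref{emat} it sends $y_{ij}(uf,vg)$ to the coset of $y_{ij}(f_0\xi,g_0\eta)=e+f_0g_0\omega e_{ii}$. So by Theorem~\ref{tA} it sends each element of $G$ to a coset $(e+\omega X)N$, and we define $\chi$ to be $\tr X$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t2}]
Define a linear map $\pi\colon M(n,\Int)\map\Int^n$ by
$$ \pi(e_{ii})=\varepsilon_i,\qquad
\pi(e_{ij})=\begin{cases}0,&(i,j)\in T,\\ \varepsilon_i-\varepsilon_j,&(i,j)\in\Phi\setminus T.\end{cases} $$
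It maps the traceless matrices $\mathfrak{sl}(n,\Int)$ onto $Q$. Its reduction modulo $2$ is also denoted by $\pi$. For $m\in\Int$ put $X_{ij}(m)=e_{ij}-me_{ii}+me_{jj}-m^2e_{ji}$. For $\alpha=(i,j)\in Z$ one has
\begin{equation}\label{epi}
\pi(X_{ij}(m))=\begin{cases}-m\alpha,&\alpha\in Z_0,\\ (m^2-m)\alpha,&\alpha\notin Z_0.\end{cases}
\end{equation}
In each of the following cases we assume that $H(T,Z,Y)=G$.

\bul Let $R=\Int[u,v]$, $A=(u)$, $B=(v)$. The coefficient of $uv$ together with $\chi$ defines a homomorphism $\psi\colon G\map\mathfrak{sl}(n,\Int)\oplus\Int$, with
\begin{equation}\label{epsi}
\psi(z_{ij}(uvf,c))=f_0\,(X_{ij}(c_0),0),\qquad \psi(y_{ij}(uf,vg))=f_0g_0\,(e_{ii}-e_{jj},1).
\end{equation}
These formulas show that $\psi$ is surjective. If $(i,j)\notin T\cup(-Z)$, then the entry $(i,j)$ of the first component of $\psi$ vanishes on $H(T,Z,Y)$, which is impossible. This proves (C1). Applying $\pi$ to the first component and using \eqref{epi} we get (C4), since $m^2-m$ is even.

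\bul Let $R=\FF_2[\theta]/(\theta^2)$, $A=R$, $B=(\theta)$. Then $G$ consists of the matrices $e+\theta X$, $X\in\mathfrak{sl}(n,\FF_2)$. Thus $\pi$ maps it onto the space of vectors in $\FF_2^n$ with zero sum. The only non-trivial elementary commutator in position $\alpha=(i,j)$ is $e+\theta(e_{ii}+e_{jj}+e_{ij})$. It goes to $\alpha$ if $\alpha\in T$, and to $0$ otherwise. In view of \eqref{epi}, the roots in $Z_0\cup(Y\cap T)$ span the space of zero sum vectors. This means that the first graph in (C2) is connected. For $A=(\theta)$, $B=R$ the elementary commutator is $e+\theta(e_{ii}+e_{jj}+e_{ji})$, and we get the second graph.

\bul Let $R=\FF_2\langle u,v\rangle/(u^2,v^2,uvu,vuv)$, $A=(u)$, $B=(v)$. The ideal $I$ has the basis $uv,vu$, and $(A+B)^3=0$. The only non-trivial elementary commutator in position $(i,j)$ is $e+uv\,e_{ii}+vu\,e_{jj}$. By Theorem~\ref{tA},
\begin{equation}\label{efin}
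G=\{e+uvX+vuX'\mid X,X'\in M(n,\FF_2),\ \tr X=\tr X'\}.
\end{equation}
The map $(\pi(X),\pi(X'))$ sends $G$ onto the space of zero sum vectors in $\FF_2^{2n}$. By \eqref{epi} the image of $H(T,Z,Y)$ is spanned by the incidence vectors of the edges of the graph in (C3). So this graph is connected.

\par\smallskip
The first two rings are commutative, so both parts of Theorem~\ref{t2} are proved.
\end{proof}

\begin{proof}[Proof of optimality in Theorem \ref{t1}]
(1) A collection of families generates a subgroup $H(Z,Z,Y)$. Suppose that it always equals $G$ over commutative rings. By (C1) we have $|Z|=n(n-1)/2+k$, where $k$ is the number of pairs of opposite roots in $Z$. These pairs make up $Z_0$. Reducing (C4) modulo $2$ we get $k+|Y|\ge n$. Hence $|Z|+|Y|\ge n(n+1)/2$.

(2) By Lemma~\ref{l1} every word has the form $e+uvX+vuX'$ plus terms of degree at least $3$, with integral matrices $X,X'$. Over the third ring above, the pair $(ab,ba)$ equals $(0,0)$ or $(uv,vu)$. So each word takes at most one non-trivial value. The group \eqref{efin} is elementary abelian of rank $2n^2-1$, so at least that many words are needed.

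For the commutative case take the first ring. By \eqref{epsi} the substitution $u\mapsto uf$, $v\mapsto vg$ multiplies $\psi$ by $f_0g_0$ on the generators of $G$, and hence on all of $G$. Therefore $\psi(w(uf,vg))=f_0g_0\,\psi(w(u,v))$ for every word $w$. So $\psi$ maps the values of $w$ into a cyclic group, whereas $\psi(G)$ is free abelian of rank $n^2$.
\end{proof}

\section{Further variations and final remarks}

Let us spell out Theorem~\ref{t2} in the setting of Theorem~\ref{tB}, where $T=\Phi$. Here $Z_0=Z$, and either of (C3), (C4) implies (C1) and (C2). By (C4) one needs $|Y|+|Z|\ge n$, so the number of positions in the second part of Theorem~\ref{tB} is best possible.

If also $Z=\varnothing$, the two classes of rings behave differently. For commutative rings $n$ positions suffice, for instance $(1,3)$ and all $(i,i+1)$. For arbitrary rings the minimal sets $Y$ are exactly the spanning trees of the bipartite graph with the edges $ij'$, $i\neq j$, and all of them have $2n-1$ elements. Consequently, over non-commutative rings \cite{VZ-cur}, Theorem~4, which speaks of $n$ positions, has to be read as allowing both $y_{ij}(a,b)$ and $y_{ij}(b,a)=y_{ji}(a,b)^{-1}$ in each of them. In our count these are $2n$ positions.

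We now turn to opposite unipotent radicals.

\begin{proof}[Proof of Theorem \ref{t5}]
Write $\EE_P=\EE_P(n,A,B)$. The matrices $g$ with $g_{11}\in1+AB$ and $g_{1j}\in A$, $g_{j1}\in B$ for $j>1$ form a monoid. It contains $U_P(A)$ and $U_P^-(B)$, and hence $\EE_P$. Likewise $g_{nn}\in1+BA$ for all $g\in\EE_P$. The corresponding entries of $z_{1n}(x,1)\in G$ are $1-x$ and $1+x$. So $G\le\EE_P$ forces $AB=I=BA$, and from now on we assume this equality.

Let $Y$ consist of the positions $(i,j)$ such that the block of $i$ precedes the block of $j$, and let $H=H(\Phi,\varnothing,Y)$. Then $H\le\EE_P$. Only the $t_{ij}(x)$ with $i,j$ in one block need a comment. Choose $h$ in another block. If it is a later block, use $t_{ij}(ab)=[t_{ih}(a),t_{hj}(b)]$, and if it is an earlier one, use $t_{ij}(ba)=[t_{ih}(b),t_{hj}(a)]$.

The group $D=G/H[G,G]$ is the quotient of $M$ by the relations
$$ d_i(ab)+s(a,b)=d_j(ba),\qquad (i,j)\in Y. $$
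Compare the relations for $(i,n)$ and $(1,j)$ with the one for $(1,n)$. Since $AB=BA=I$, the whole system is equivalent to the following:
\bul $d_i=0$ for $i$ outside the last block,
\bul $d_j=d_n$ for $j$ outside the first block,
\bul $s(a,b)=d_n(ba)$.
\back
If there is a middle block, then $D=0$, and $G=H\le\EE_P$ by Theorem~\ref{t4}.

Suppose that there are two blocks. By \eqref{edec}, the group $D$ is the quotient of $V\oplus S$ by the pairs $(-ba,s(a,b))$. By Theorem~\ref{t4}, then, $H=G$ if and only if the pairs $(ba,s(a,b))$ generate $V\oplus S$. For $R=\Int[u,v]$, $A=(u)$, $B=(v)$ we have $H\neq G$ by \S~4. Indeed, (C4) fails, because for each vector $(\alpha,1)$, $\alpha\in Y$, the last coordinate equals the sum of the coordinates in the first block.

It remains to show that $G\cap\EE_P=H$ in the case of two blocks. We claim that $t_{ij}(a)$ and $t_{ji}(b)$ normalise $H$ for $(i,j)\in Y$. Generators of $H$ supported on a pair other than $\{i,j\}$ are covered by \eqref{esupp}. The remaining ones are $t_{ij}(x)$, $t_{ji}(x)$, and the generators of the subgroup $[t_{ij}(A),t_{ji}(B)]\le H$. This subgroup is normalised by $t_{ij}(A)$ and $t_{ji}(B)$, and it contains $[t_{ij}(a),t_{ji}(x)]$ and $[t_{ij}(x),t_{ji}(b)]$. The claim follows.

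A commutator of a generator $t_{ij}(a)$ of $U_P(A)$ with a generator $t_{lk}(b)$ of $U_P^-(B)$ either equals $y_{ij}(a,b)$ or lies in $E(n,I)$. Thus $\EE_P=U_P(A)U_P^-(B)H$. If a product $g^+g^-h$ of this form lies in $G$, then $g^+g^-\equiv e$ modulo $I$. Hence $g^+,g^-\in E(n,I)$, and the product lies in $H$.
\end{proof}

For an individual commutative ring one can say exactly what is lost when (C4) fails. Put $K=G/E(n,R,I)$. By Theorem~\ref{tA} and \cite{VZ-mult}, Lemmas~10 and~11, the rule $a\otimes b\mapsto y_{12}(a,b)$ defines an epimorphism $\kappa\colon A\otimes_RB\map K$. Let $W$ be the kernel of the multiplication map $A\otimes_RB\map I/I^2$, and put $C=K/\kappa(W)$.

\begin{The}\label{t6}
Let $R$ be commutative, $Y\neq\varnothing$, and $H=H(\Phi,Z,Y)$. Let $k$ be the number of components of the graph on $1,\dots,n$ with the set of edges $Y\cup Z$. Let $L\le Q\oplus\Int$ be spanned by $Z\times\{0\}$ and $Y\times\{1\}$, and write $L\cap(0\oplus\Int)=0\oplus m\Int$. Then $H$ is normal in $G$, and
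$$ G/H\cong(I/I^2)^{k-1}\oplus C/mC. $$
\end{The}

\begin{proof}
For commutative rings $[G,G]\le E(n,I)$ by \cite{VZ-cur}, Theorem~3. So $H$ is normal in $G$, and $G/H=M/\mu(H)$. By \eqref{edec} we may write $M=(Q\otimes V)\oplus S$, where $(\varepsilon_i-\varepsilon_j)\otimes x$ stands for $d_i(x)-d_j(x)$.

Let $S_0\le S$ be generated by the $s(x,c)$. By \eqref{ez} one has $\mu(E(n,R,I))=(Q\otimes V)\oplus S_0$. Hence $S/S_0=K$, with $s(a,b)$ corresponding to $\kappa(a\otimes b)$. Fix $\alpha=(i,j)\in Y$. By \eqref{ey} and \eqref{eabc},
$$ s(ab,c)=\mu(y_{ij}(a,bc))-\mu(y_{ij}(ca,b)), $$
so $S_0\le\mu(H)$. The image of $H$ in $(Q\otimes V)\oplus K$ contains all $(\alpha\otimes ab,\kappa(a\otimes b))$, and therefore contains $\kappa(W)$. Let $\sigma\colon V\map C$ be the epimorphism induced by $\kappa$. Then $G/H$ is the quotient of $(Q\otimes V)\oplus C$ by the elements
$$ (\beta\otimes x,\,l\sigma(x)),\qquad (\beta,l)\in L,\ x\in V. $$

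Let $L_0$ be the projection of $L$ to $Q$. Then $Q/L_0\cong\Int^{k-1}$, so $L_0$ is a direct summand of $Q$. Choose a linear form $\ell\colon Q\map\Int$ with $(\beta,\ell(\beta))\in L$ for all $\beta\in L_0$. The automorphism $(\beta\otimes x,\zeta)\mapsto(\beta\otimes x,\zeta-\ell(\beta)\sigma(x))$ takes the above subgroup of relations to $(L_0\otimes V)\oplus mC$.
\end{proof}

For a parabolic with two blocks one has $k=1$ and $m=0$, so that
$$ G/(G\cap\EE_P(n,A,B))\cong C. $$
If $R$ is a Dedekind domain, then $A\otimes_RB\cong I$, and $W$ is spanned by the $x\otimes x'$ with $x,x'\in I$. These are killed by $\kappa$, so $C=K$. Over such rings, then, the inclusion $G\le\EE_P(n,A,B)$ for two blocks is equivalent to $G=E(n,R,AB)$.

We have not determined the group $S$ itself. As Lemma~\ref{l8} indicates, it depends on $\K_2(R)$, and Theorem~\ref{t2} needs only the relations of Lemma~\ref{l5}. Since condition (C4) makes sense for any root system, we close with the following question.

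\begin{problem}
Find the analogues of Theorem~$\ref{t2}$ for Chevalley groups and for Bak's unitary groups.
\end{problem}

\end{document}
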